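\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{property}{Property}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\kk}{\mathbf k}
\newcommand{\mm}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Classification of the solutions of elliptic, trigonometric and rational semi-dynamical reflection equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify all meromorphic solutions $K$ of the semi-dynamical reflection equation for the elliptic, trigonometric and rational structure matrices of the Ruijsenaars--Schneider model, in any dimension and without any ansatz.
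With a spectral parameter there are five sets of solutions up to gauge: the Ruijsenaars Lax matrix and four two-parameter sets of rank one.
The constant trigonometric equation has four sets, like the constant rational one.
Three of the four constant rational sets extend to a spectral parameter, one more than was previously found.
\end{abstract}

\section{Introduction}

Reflection equations~\cite{Ch,Sk} encode integrable boundary conditions, and they admit several dynamical extensions. The semi-dynamical one arose in the quantization of the Ruijsenaars--Schneider model~\cite{Ru} by Arutyunov, Chekhov and Frolov~\cite{ACF}. Its general formulation and its commuting traces were given in~\cite{NAR,NADR}. It reads
\begin{equation}\label{sdre}
A_{12}(u,v)K_1(u)B_{12}(v)K_2(v;\la+\ga h_1)
=K_2(v)C_{12}(u)K_1(u;\la+\ga h_2)D_{12}(u-v),
\end{equation}
where $K(u;\la)$ is an $n\times n$ matrix and $\la\in\C^n$. The structure matrices $A,B,C,D$ of~\cite{ACF} may be elliptic, trigonometric or rational. In the last two cases they have a limit without spectral parameter, called constant.

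Avan and Rollet~\cite{AR} solved the constant rational equation and obtained four sets, Ia, Ib, IIa and IIb. They expected a similar answer in the trigonometric case, and proposed the equations with spectral parameter as the next problem.

Avan and Zambon~\cite{AZ} studied the rational equation with spectral parameter, taking $K$ polynomial in $1/u$. At first order they found that Ib and IIb extend, whereas Ia and IIa do not. A partial second-order analysis gave nothing more, and they suggested that the same holds at higher orders.

Other work concerns the structure matrices. They were related to non-dynamical $R$-matrices in~\cite{AR2,SZ}, and constant trigonometric ones were studied in~\cite{AKO}. To our knowledge the solutions have not been classified in any case other than the constant rational one.

We shall solve all five equations completely, for every $n\ge2$ and every step $\ga$ for which the structure matrices are defined. We assume only that $K$ is meromorphic. The equation with spectral parameter turns out to have solutions absent from~\cite{AZ}. Among them is an extension of Ia, of order $n-1$ in $1/u$.

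From~\cite{AR} we take the reduction to pairs of columns, the flat gauge transformations and the names of the sets. The additional tool is an analysis of zeros and poles in the spectral parameter, which is the same for the three types of functions.

Section~2 collects general properties. Sections~3 and~4 solve the equations with and without spectral parameter. The classification is stated in Section~5 (Theorems~\ref{T1} and~\ref{T2}).

\section{General properties of the semi-dynamical reflection equations}

Let $\theta(z)$ be $\vartheta_1(z|\tau)/\vartheta_1'(0|\tau)$, $\pi^{-1}\sin\pi z$ or $z$. Its set of zeros $\Gamma$ is $\Z+\tau\Z$, $\Z$ or $\{0\}$. We write $x\equiv y$ for $x-y\in\Gamma$, and assume $\ga\not\equiv0$. Put
\[
E=\frac{\theta'}{\theta},\qquad \phi(z,x)=\frac{\theta(z+x)}{\theta(z)\theta(x)},
\]
and let $\wp=-E'+\mathrm{const}$ be the Weierstrass function or its degeneration. We use the classical identities
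\begin{align}
\phi(z,x)\phi(w,y)&=\phi(z-w,x)\phi(w,x+y)+\phi(w-z,y)\phi(z,x+y),\label{F1}\\
\phi(z,x)\phi(w,x)&=\phi(z+w,x)\,[E(z)+E(w)+E(x)-E(z+w+x)],\label{F2}
\end{align}
together with $\phi(z,x)\phi(z,-x)=\wp(z)-\wp(x)$ and
$[E(x+y)-E(x)-E(y)]^2=\wp(x)+\wp(y)+\wp(x+y)$.

With $\la_{ab}=\la_a-\la_b$, the structure matrices are
\begin{align}
A&=\sum_{a\ne b}\Big[\phi(\ga,\la_{ab})\,e_{aa}\otimes e_{bb}+\phi(u-v,\la_{ab})\,e_{ab}\otimes e_{ba}
-\phi(u+\ga,\la_{ab})\,e_{ab}\otimes e_{bb}\nonumber\\
&\qquad\quad+\phi(v,\la_{ba})\,e_{aa}\otimes e_{ba}\Big]+d(u,v)\sum_a e_{aa}\otimes e_{aa},\nonumber\\
B&=\sum_j e_{jj}\otimes B_j(v),\qquad
B_j(v)=\theta(\ga)\sum_a\big[\phi(\ga,\la_{aj}-\ga)\,e_{aa}-\phi(v+\ga,\la_{aj}-\ga)\,e_{aj}\big],\label{ABCD}\\
D&=\sum_{a\ne b}\Big[\phi(\ga,\la_{ba})\,e_{aa}\otimes e_{bb}+\phi(u-v,\la_{ab})\,e_{ab}\otimes e_{ba}\Big]
+\phi(u-v,\ga)\sum_a e_{aa}\otimes e_{aa},\nonumber
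\end{align}
and $C_{12}(u)=B_{21}(u)$. Here, by (\ref{F2}),
\begin{equation}\label{d}
d(u,v)=E(\ga)+E(u-v)+E(v)-E(u+\ga)=\phi(u-v,\ga)\frac{\theta(u)\theta(v+\ga)}{\theta(v)\theta(u+\ga)}.
\end{equation}
This is the meromorphic form~\cite{SZ} of the matrices of~\cite{ACF}, with the dynamical shifts arranged as in~\cite{AR,AZ}. For $\theta(z)=z$ they are the matrices of~\cite{AZ}, up to a common factor in $A$ and $D$. Each $B_j$ is invertible. For $a\neq b$,
\begin{equation}\label{Acomp}
(A\,p\otimes q)_{ab}=[\phi(\ga,\la_{ab})p_a-\phi(u+\ga,\la_{ab})p_b]\,q_b
+[\phi(u-v,\la_{ab})p_b+\phi(v,\la_{ba})p_a]\,q_a .
\end{equation}

In the non-elliptic cases $\phi(z,x)=E(z)+E(x)$. Let $\ep=\lim_{u\to i\infty}E(u)$, so that $\ep=-i\pi$ or $\ep=0$. The function $E$ identifies $\C/\Gamma$ with the Riemann sphere minus the points $\pm\ep$, which we call the \emph{ends}. The \emph{constant} structure matrices are the limits of (\ref{ABCD}) as $u,v,u-v\to i\infty$. Every $\phi(z,x)$ whose first argument is spectral is then replaced by
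\[
\chi(x)=E(x)+\ep=e^{\ep x}/\theta(x),
\]
and $d$ by $\chi(\ga)$. For $\theta(z)=z$ one obtains the equation of~\cite{AR}.

We write $\Lambda=\sum_k\la_k$ and $\Sigma_j=\Lambda-\la_j$. The shift $\la_j\to\la_j+\ga$ is denoted by $T_j$, and acts only on the symbol that follows it. A \emph{generic} $\la$ is one outside a countable union of proper analytic subsets, so that in particular $\la_{ab}\not\equiv0,\pm\ga$. The notation $p\parallel q$ means that two vectors are proportional, with a factor that may depend on all variables. The functions
\[
r_j=\prod_{k\ne j}\theta(\la_{jk})^{-1}
\]
satisfy, for $j\neq l$,
\begin{equation}\label{r}
\phi(\ga,\la_{jl})\,r_j\,T_jr_l=\frac{r_jr_l}{\theta(\ga)}=\phi(\ga,\la_{lj})\,r_l\,T_lr_j .
\end{equation}

Applying (\ref{sdre}) to the basis vectors $e_j\otimes e_l$ gives the first property.

\begin{property}\label{P1}
Let $\kk_j$ be the columns of $K$ and $\mm_{jl}(u)=B_j(u)\,T_j\kk_l(u)$. Equation (\ref{sdre}) is equivalent to the following system, in which $l\ne j$:
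\begin{align}
A\,\kk_j(u)\otimes\mm_{jj}(v)&=\phi(u-v,\ga)\,\mm_{jj}(u)\otimes\kk_j(v),\label{one}\\
A\,\kk_j(u)\otimes\mm_{jl}(v)&=\phi(\ga,\la_{lj})\,\mm_{lj}(u)\otimes\kk_l(v)
+\phi(u-v,\la_{lj})\,\mm_{jl}(u)\otimes\kk_j(v).\label{two}
\end{align}
\end{property}

An equation involving a zero column is trivial. From now on $j,l$ belong to the set $J$ of non-zero columns, and \emph{periodic} means invariant under all $T_j$ with $j\in J$. A \emph{gauge transformation} is a map
\[
\kk_j\longmapsto s(u;\la)\,f_j(\la)\,\kk_j,\qquad s\ \text{periodic},\qquad f_j\,T_jf_l=f_l\,T_lf_j ,
\]
with $s$ and $f_j$ meromorphic and non-zero. An example is $f_j=e^{\alpha\la_j+\beta\Lambda}$. In the constant case we take $s=1$.

\begin{property}\label{P2}
Gauge transformations preserve solutions. Conversely, let $K$ and $K^0$ be solutions with $\kk_j=\rho_j\kk_j^0$. They are gauge equivalent if the ratios $\rho_j/\rho_l$ do not depend on $u$. This condition holds automatically if the $\kk_j^0$ are pairwise non-parallel.
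\end{property}

\begin{proof}
Given that $K^0$ is a solution, (\ref{one}) for $K$ says that $T_j\rho_j/\rho_j$ is independent of $u$. Equation (\ref{two}) for $K$ says that
\begin{multline*}
\phi(\ga,\la_{lj})\,[T_l\rho_j(u)\rho_l(v)-\rho_j(u)T_j\rho_l(v)]\,\mm^0_{lj}(u)\otimes\kk^0_l(v)\\
+\phi(u-v,\la_{lj})\,[T_j\rho_l(u)\rho_j(v)-\rho_j(u)T_j\rho_l(v)]\,\mm^0_{jl}(u)\otimes\kk^0_j(v)=0 .
\end{multline*}
Gauge factors satisfy both conditions.

If the ratios are independent of $u$, write $\rho_j=sf_j$ with $s(u_0;\la)=1$ for some $u_0$. The first condition gives $T_js=s$. The second bracket then vanishes, and the first gives $f_jT_jf_l=f_lT_lf_j$.

If $\kk^0_j\not\parallel\kk^0_l$, both brackets vanish. Then $T_j\rho_l/\rho_l$ and $T_j\rho_l/\rho_j$ are independent of $u$, and so is $\rho_j/\rho_l$.
\end{proof}

The columns will be built from the vector $W(u,x)$ with entries
\[
W_a(u,x)=\phi(u,\la_a-x)\prod_k\theta(x-\la_k)=\frac{\theta(x-\la_a-u)}{\theta(u)}\prod_{k\ne a}\theta(x-\la_k).
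\]
It is entire in $x$ and is never the zero vector. Moreover $W(u,x)\parallel W(u,x')$ for all $u$ only if $x\equiv x'$. The next property is a form of the vertex--face correspondence~\cite{Ba,JMO,Sh,Ha}. We prove it in the normalization needed here.

\begin{property}\label{P3}
Let $\Delta(z)=\mathrm{diag}\big(\phi(z,\la_a-x)\big)$. For fixed $x,y$ and any vector $q$,
\begin{align}
B_j(u)\,T_jW(u,x)&=W(u+\ga,x),\label{W1}\\
A\,W(u,x)\otimes q&=\Delta(u-v)q\otimes W(v,x)-W(u+\ga,x)\otimes\Delta(-\ga)q,\label{W2}\\
A\,W(u,x)\otimes W(v+\ga,y)&=\phi(\ga,x-y)\,W(u+\ga,x)\otimes W(v,y)\nonumber\\
&\quad+\phi(u-v,y-x)\,W(u+\ga,y)\otimes W(v,x).\label{W3}
\end{align}
In the non-elliptic cases the vector $\one=(1,\dots,1)^t$ satisfies $B_j\one\parallel\one$ and
\begin{equation}\label{W0}
A\,\one\otimes q=[E(\ga)-E(u+\ga)]\,\one\otimes q+[E(u-v)+E(v)]\,q\otimes\one .
\end{equation}
\end{property}

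\begin{proof}
Put $X_a=\la_a-x$ and $Y_a=\la_a-y$. By (\ref{F1}),
\begin{align*}
\phi(\ga,\la_{ab})\phi(u,X_a)-\phi(u+\ga,\la_{ab})\phi(u,X_b)&=-\phi(u+\ga,X_a)\phi(-\ga,X_b),\\
\phi(u-v,\la_{ab})\phi(u,X_b)+\phi(v,\la_{ba})\phi(u,X_a)&=\phi(u-v,X_a)\phi(v,X_b).
\end{align*}
With (\ref{Acomp}) these give the off-diagonal components of (\ref{W2}). The diagonal ones follow from (\ref{F2}).

The first line, with $\la_b$ replaced by $\la_j+\ga$, gives the components $a\ne j$ of (\ref{W1}). The component $j$ is immediate, since $B_j(u)$ multiplies it by $\theta(u)/\theta(u+\ga)$.

For (\ref{W3}), take $q=W(v+\ga,y)$ in (\ref{W2}) and use two more instances of (\ref{F1}):
\begin{align*}
\phi(u-v,X_a)\phi(v+\ga,Y_a)&=\phi(u-v,y-x)\phi(u+\ga,Y_a)+\phi(v+\ga,x-y)\phi(u+\ga,X_a),\\
-\phi(-\ga,X_b)\phi(v+\ga,Y_b)&=\phi(\ga,x-y)\phi(v,Y_b)-\phi(v+\ga,x-y)\phi(v,X_b).
\end{align*}
The terms containing $\phi(v+\ga,x-y)$ cancel. The statements on $\one$ follow from $\phi(z,x)=E(z)+E(x)$.
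\end{proof}

It remains to describe the free parameters of the solutions. A \emph{parameter} is a non-zero periodic function $\Psi(y)=\Psi(y;\la)$ of the following form.
\begin{itemize}
\item Non-elliptic cases: $\Psi=\alpha(\la)\theta(y)+\beta(\la)\theta'(y)$, with $\alpha,\beta$ meromorphic and periodic.
\item Elliptic case:
\[
\Psi=e^{2\pi iN(\la)(y-y_0)}\,\frac{\theta(y+g(\la))}{\theta(y_0+g(\la))},\qquad N=\ga^{-1}\sum_{j\in J}N_j\la_j .
\]
Here $g$ is entire, $T_jg-g\in\Z+N_j\tau$ with $N_j\in\Z$, and $y_0$ is a constant for which the denominator does not vanish identically.
\end{itemize}
At a generic $\la$ a parameter equals $Ce^{\kappa y}\theta(y+g)$, unless it is a non-elliptic parameter proportional to $e^{\pm\ep y}$. We call the latter \emph{exponential}. The basic example is $\Psi(y)=\theta(y+g)$ with $g$ constant.

\begin{property}\label{P4}
Let $Y(u;\la)$ be meromorphic, and equal to $C\,\theta(u+\xi+\la_{ab})/\theta(u+\xi)$ for each generic $\la$, where $C\neq0$ and $a\neq b$. Then $\xi$ modulo $\Gamma$ depends meromorphically on $\la$. Suppose moreover that $g=\pm\xi+(\text{linear function of }\la)$ satisfies $T_jg\equiv g$ for $j\in J$. Then there is a parameter which equals $C'e^{\kappa y}\theta(y+g)$ at each generic $\la$.
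\end{property}

\begin{proof}
With $Z=\partial_u\log Y$, the addition formula gives
\[
2\wp(u+\xi)=\partial_uZ+[Z-E(\la_{ab})]^2-\wp(\la_{ab}).
\]
Hence $\wp(u+\xi)$ and $\wp'(u+\xi)$ are meromorphic in $(u,\la)$. Consequently $\wp(y_0+g)$ and $\wp'(y_0+g)$ are meromorphic in $\la$ for generic $y_0$.

A meromorphic map from $\C^n$ to an elliptic curve is holomorphic, and lifts to an entire function. This settles the elliptic case. Otherwise $E(y_0+g)$ is meromorphic and periodic, and we take
$\Psi=\theta'(y-y_0)+E(y_0+g)\,\theta(y-y_0)$.
\end{proof}

\section{Solving the equation with spectral parameter}

\subsection{One column}

We shall use the following elementary fact: if any two elements of a set are related by at least one of two equivalence relations, then one of these relations has a single class. Indeed, suppose that the first has several classes. Elements of different classes are related by the second. By transitivity, so are elements of the same class.

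\begin{lemma}\label{L1}
Let the numbers $\mu_a$ be distinct modulo $\Gamma$. Let $y_a(u)$ be non-zero meromorphic functions. Assume that each $y_a/y_b$ is constant or of the form $C\theta(u+\xi_{ab}+\mu_a)/\theta(u+\xi_{ab}+\mu_b)$. Then, up to constants and a common factor, one of the following holds for all $a$:
\[
y_a=1,\qquad y_a=\theta(u+\xi+\mu_a),\qquad y_a=1/\theta(u+\xi-\mu_a).
\]
\end{lemma}

\begin{proof}
Fix an index $e$, and let $a,b\neq e$. Suppose $y_a/y_e$ is constant and $y_b/y_e$ is not. The zero and the pole of $y_b/y_e$ would then differ both by $\mu_e-\mu_b$ and by $\mu_a-\mu_b$, which is impossible.

We may therefore assume that no $y_a/y_e$ is constant. The quotient of $y_a/y_e$ by $y_b/y_e$ has at most one zero modulo $\Gamma$, counted with multiplicity. A cancellation must occur, so that $\xi_{ae}\equiv\xi_{be}$ or $\xi_{ae}+\mu_a\equiv\xi_{be}+\mu_b$. One of these two relations then holds for all pairs. The first gives the second form of the lemma, and the other gives the third.
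\end{proof}

Fix a generic $\la$. Equation (\ref{one}) has the form
\begin{equation}\label{pq}
A\,p(u)\otimes q(v)=\phi(u-v,\ga)\,q(u)\otimes p(v),
\end{equation}
with non-zero meromorphic vectors $p,q$. At $v=u+\ga$ it gives
\begin{equation}\label{Z}
\br{ab}\,q_b(u+\ga)=\br{ba}\,q_a(u+\ga),\qquad
\br{ab}=\phi(\ga,\la_{ab})p_a(u)-\phi(u+\ga,\la_{ab})p_b(u).
\end{equation}
This has two consequences.

First, \emph{there is an index $e$ with $p_eq_e\ne0$}. Otherwise take $p_a\ne0$ and $q_b\neq0$. Then $q_a=p_b=0$, and (\ref{Z}) reads $\phi(\ga,\la_{ab})p_aq_b=0$, which is absurd.

Second, \emph{the direction of $p$ determines that of $q$}. The linear forms $\br{ae}$ and $\br{ea}$ in $(p_a,p_e)$ have determinant $\wp(\ga)-\wp(u+\ga)$, so they cannot both vanish. Since $q_e\neq0$, (\ref{Z}) forces $\br{ea}\ne0$, and it determines $q_a/q_e$.

\begin{lemma}\label{L2}
A solution of (\ref{pq}) is of one of the following types, where $x$ and $t$ do not depend on $u$:
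\[
\begin{array}{lll}
\text{type a:}& p\parallel W(u,u-t),& q\parallel W(u+\ga,u-t);\\
\text{type b:}& p\parallel W(u,x),& q\parallel W(u+\ga,x+\ga);\\
\text{type 0:}& p\parallel\one,& q\parallel\one\quad\text{(non-elliptic cases only)}.
\end{array}
\]
\end{lemma}

\begin{proof}
The two pairs of vectors $W$ solve (\ref{pq}). Indeed, $\phi(z,-z)=0$, so one term of (\ref{W3}) vanishes when $y-x$ equals $v-u$ or $\ga$. By (\ref{W0}), the pair $\one/\theta(u)$, $\one/\theta(u+\ga)$ is also a solution. It therefore suffices to determine the direction of $p$.

Put $\tilde q(u)=\theta(u+\ga)q(u)/\theta(u)$. By (\ref{d}), the diagonal components of (\ref{pq}) give $\tilde q_a=c_ap_a$ with a constant $c_a$, whenever $p_a\ne0$.

\emph{Step 1.} Suppose that $p_a,p_b,q_a$ are non-zero, with $a\neq b$. Put $X=p_a/p_b$ and $\nu=\la_{ab}$. The component $(a,b)$ of (\ref{pq}), divided by $c_a$, takes the form
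\begin{equation}\label{X}
X(v)\,[\phi(u-v,\nu)+X(u)\phi(v,-\nu)]-X(u)\,[E(u-v)+E(v)]=h(u),
\end{equation}
where $h$ does not depend on $v$. Solve for $X(v)$ at a fixed generic $u$. Letting $v\to0$ gives $X(0)=1$.

In the elliptic case this expression for $X(v)$ has multipliers $1$ and $e^{-2\pi i\nu}$ under $v\to v+1$ and $v\to v+\tau$. Since $\nu\not\equiv0$, $X$ has a zero.

In the other cases $X$ is a rational function of $E(v)$. If it is non-constant, it has a zero in $\C$ or at an end. The latter is excluded: letting $u$ tend to that end in (\ref{X}) would make $X(v)[E(\nu)\pm\ep]$ constant.

Thus either $X=1$ and $\theta$ is non-elliptic, or $X$ has a zero $u_0\in\C$. Setting $u=u_0$ in (\ref{X}) then gives
\[
X(v)=C\,\theta(v-u_0)/\theta(v-u_0-\nu).
\]

\emph{Step 2.} Define $y_a=p_a$ if $p_a\ne0$, and $y_a=\tilde q_a$ otherwise. We check the hypothesis of Lemma~\ref{L1} with $\mu_a=\la_a$. There are four cases.
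\begin{itemize}
\item $p_ap_b\ne0$ and $(q_a,q_b)\ne(0,0)$. This is Step~1.
\item $p_ap_b\ne0$ and $q_a=q_b=0$. Then (\ref{Z}) gives $\br{ae}=\br{be}=0$, so
$p_a/p_b=C\theta(u+\ga+\la_{ae})/\theta(u+\ga+\la_{be})$.
\item $p_a=0\ne p_b$. Then (\ref{Z}) gives $\phi(\ga,\la_{ba})q_a(u)=-\phi(u,\la_{ab})q_b(u)$. The choice $b=e$ shows that $q_a\ne0$. Hence $q_b\neq0$ for every such $b$, and $y_a/y_b=C\theta(u+\la_{ab})/\theta(u)$.
\item $p_a=p_b=0$. Apply the previous case to $(a,e)$ and $(b,e)$.
\end{itemize}

\emph{Step 3.} By Lemma~\ref{L1}, up to constants and a common factor, $y_a$ is $1$, $\theta(u+\la_a-x)$ or $1/\theta(u-t-\la_a)$. The first form occurs only in the non-elliptic cases.

If $p_a\ne0$, the ratio $p_a/p_e$ equals $1$ at $u=0$ by Step~1. It is therefore $1$, $(W_a/W_e)(u,x)$ or $(W_a/W_e)(u,u-t)$ respectively.

If $p_a=0$, then $y_a/y_e$ has a pole at $u=0$. This forces $x\equiv\la_e$ or $t\equiv-\la_a$, and the corresponding entry $W_a$ vanishes as well.
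\end{proof}

For $n=2$ one has $W(u,u-t)\parallel W(u,t+\la_1+\la_2)$, and we count type a as type b.

Now let $\la$ vary. By Property~\ref{P4} the value of $x$ or $t$, read off from the ratio of two entries, depends meromorphically on $\la$. The only column without two non-zero entries is the one with $x\equiv\la_e$, for which this is obvious. Each type is thus an analytic condition on $\la$, and a column $\kk_j$ has the same type for all generic $\la$.

Let $t_j$ or $x_j$ denote the value for $\kk_j$. Comparing the direction of $q=\mm_{jj}$ in Lemma~\ref{L2} with (\ref{W1}) gives
\begin{equation}\label{per}
T_jt_j\equiv t_j\quad\text{(type a)},\qquad T_jx_j\equiv x_j+\ga\quad\text{(type b)}.
\end{equation}

\subsection{Two columns}\label{sec:two}

We now use (\ref{two}). Since $B_j$ is invertible, $\mm_{jl}\parallel\mm_{jj}$ if and only if $\kk_l\parallel\kk_j$.

\medskip\noindent\emph{A column of type 0 is parallel to all the others.}
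Let $\kk_j=\rho(u)\one$, so that $\mm_{lj}\parallel\one$. Reduce the first factor of (\ref{two}) modulo $\one$, and write $\overline\mm$ for the class of $\mm_{jl}$. By (\ref{W0}),
\[
\rho(u)\,[E(u-v)+E(v)]\,\overline\mm(v)=\phi(u-v,\la_{lj})\,\rho(v)\,\overline\mm(u).
\]
Setting $u-v=\la_{jl}$ gives $\overline\mm=0$.

\medskip\noindent\emph{For $n\geq3$, a column of type a is parallel to all the others.}
Let $\kk_j\parallel W(u,u-t)$. Since $n\geq3$, there is a covector $\eta\ne0$, independent of $u$, which vanishes on $\kk_j(v)$ and $\kk_l(v)$. The entries $\phi(v,\la_a+t-u)$ have distinct poles in $u$. Hence $\eta(W(v,u-t))$ is not identically zero.

Apply $\eta$ to the second factor of (\ref{two}). The right-hand side vanishes, and (\ref{W2}) with $x=u-t$ gives $\Delta(u-v)\mm_{jl}(v)\parallel W(u+\ga,u-t)$. The entries of $\mm_{jl}(v)$ are therefore proportional to $\theta(\la_a+t+\ga)/\theta(\la_a+t-v)$. This means $\mm_{jl}(v)\parallel W(v+\ga,v-t)\parallel\mm_{jj}(v)$.

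\medskip\noindent\emph{Non-parallel columns of type b satisfy $x_l-x_j\equiv\la_{lj}$.}
Write $\kk_j=\rho(u)W(u,x_j)$. Let $\eta$ be a covector vanishing on $W(v,x)$. By (\ref{W2}),
\[
(1\otimes\eta)\,A\,W(u,x)\otimes q\ \in\ \C\,W(u+\ga,x).
\]
By continuity this remains true when $x\equiv\la_a$, where $\Delta$ is singular.

Choose $\eta$ vanishing on $\kk_j(v)$ but not on $\kk_l(v)$. Then (\ref{two}) gives $\mm_{lj}(u)\parallel W(u+\ga,x_j)$. Exchanging $j$ and $l$ gives $\mm_{jl}(v)=\tilde\rho(v)W(v+\ga,x_l)$.

Next use (\ref{W3}) in (\ref{two}), and apply a covector vanishing on $\kk_l(v)$ but not on $\kk_j(v)$. The result is
\begin{equation}\label{xx}
\rho(u)\tilde\rho(v)\,\phi(u-v,x_l-x_j)=\tilde\rho(u)\rho(v)\,\phi(u-v,\la_{lj}).
\end{equation}
Setting $u-v=\la_{jl}$ proves the claim.

\medskip
Suppose now that the non-zero columns are not all parallel. Then they are all of type b, and no two of them are parallel. Indeed, if $\kk_j\parallel\kk_{j'}$, comparison with a column not parallel to them gives $x_j-\la_j\equiv x_{j'}-\la_{j'}$. As $x_j\equiv x_{j'}$, this forces $j=j'$.

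Hence $x_j\equiv\la_j+g$ for all $j\in J$, and $T_jg\equiv g$ by (\ref{per}). By Property~\ref{P4}, the columns of $K$ are parallel to those of
\begin{equation}\label{II}
K_{ij}=r_j\,\Psi(\la_{ji}-u)\prod_{k\ne i}\Psi(\la_{jk})
\end{equation}
for some parameter $\Psi$. We check in Section~\ref{sec:check} that (\ref{II}) is a solution. Property~\ref{P2} then shows that $K$ is gauge equivalent to it.

\subsection{Parallel columns}

Suppose that all non-zero columns are parallel. By (\ref{per}), the function $g=t$ (type a) or $g=x-\Lambda$ (type b) satisfies $T_jg\equiv g$ for all $j\in J$. By Property~\ref{P4}, the common direction is one of
\begin{equation}\label{P}
P^{\rm a}_i=\Psi(\la_i)\prod_{k\ne i}\Psi(\la_k-u),\qquad
P^{\rm b}_i=\Psi(\Sigma_i-u)\prod_{k\ne i}\Psi(\Sigma_k).
\end{equation}
Type 0 corresponds to an exponential $\Psi$.

For any parameter and either choice of $P$, the vector $Q=B_jT_jP$ is independent of $j\in J$, and $(P,Q)$ solves (\ref{pq}). To see this, note that $\Psi$ is periodic and may thus be treated as independent of $\la$. For $\Psi=\theta(y+g)$ we have
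\[
P^{\rm a}=(-1)^n\theta(u)W(u,u-g),\qquad P^{\rm b}=\theta(u)W(u,\Lambda+g),
\]
and Property~\ref{P3} applies. A factor $Ce^{\kappa y}$ in $\Psi$ multiplies $P$ by a scalar $s(u)e^{\beta\Lambda}$, which does not affect the claim. Exponential parameters are obtained by continuity.

Write $\kk_j=r_j\sigma_j(u)P(u)$. Equation (\ref{one}) then says that $T_j\sigma_j/\sigma_j$ is independent of $u$. By (\ref{r}), equation (\ref{two}) becomes
\begin{equation}\label{row}
\phi(u-v,\ga)\,\sigma_j(u)T_j\sigma_l(v)=\phi(\ga,\la_{jl})\,T_l\sigma_j(u)\sigma_l(v)
+\phi(u-v,\la_{lj})\,T_j\sigma_l(u)\sigma_j(v).
\end{equation}

\begin{lemma}\label{L3}
Let $\mu\not\equiv0,\ga$, and let $F,G,H$ be non-zero meromorphic functions with
\[
\phi(u-v,\ga)F(v)-\phi(u-v,\mu)F(u)=G(u)H(v).
\]
If $F$ has a pole at $-X\in\C$, then $H(v)=C\theta(v+X-\mu)/\theta(v+X)$. If $F$ has no pole in $\C$, then $\theta$ is non-elliptic and $H$ is constant.
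\end{lemma}

\begin{proof}
For the first claim, divide by $F(u)$ and let $u\to-X$.

For the second, eliminate $G(u)$ between two generic values $v_0,v_1$ of $v$:
\[
F(u)=\frac{H(v_1)F(v_0)\phi(u-v_0,\ga)-H(v_0)F(v_1)\phi(u-v_1,\ga)}{H(v_1)\phi(u-v_0,\mu)-H(v_0)\phi(u-v_1,\mu)}.
\]
In the elliptic case $F$ has multipliers $1$ and $e^{2\pi i(\mu-\ga)}$, so it has a pole.

Otherwise $F$ is rational in $E(u)$. Suppose it has a pole at an end. Dividing by $F(u)$ and letting $u$ tend to that end shows that $H$ is constant. Letting $v$ tend to that end then leaves exactly one unbounded term in the equation, a contradiction. So an $F$ without poles in $\C$ is constant. Then $G(u)H(v)=[E(\ga)-E(\mu)]F$, and $H$ is constant.
\end{proof}

Divide (\ref{row}) by $\sigma_j(u)\sigma_j(v)$, and apply Lemma~\ref{L3} with
\[
F=T_j\sigma_l/\sigma_j,\qquad H=\sigma_l/\sigma_j,\qquad \mu=\la_{lj}.
\]
The $\sigma_j$ then satisfy the hypothesis of Lemma~\ref{L1} with $\mu_j=-\la_j$. Up to a common factor and factors independent of $u$, they are given by one of
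\[
1,\qquad \theta(u+c+\Sigma_j),\qquad 1/\theta(u+c+\la_j).
\]
As for the columns, the same alternative holds for all generic $\la$.

In the last two cases $H$ has its poles at $u\equiv-X$, where $X=c+\Sigma_j$ or $X=c+\la_l$ respectively. By Lemma~\ref{L3}, $F$ has a pole there. Since $F$ equals $T_jH$ up to a factor independent of $u$, we get $T_jX\equiv X$, that is, $T_jc\equiv c$.

By Property~\ref{P4} there is therefore a parameter $\Xi$ such that, for one of the choices
\begin{equation}\label{S}
S^{\rm a}_j=\prod_{k\ne j}\Xi(\la_k+u),\qquad S^{\rm b}_j=\Xi(\Sigma_j+u),
\end{equation}
the ratios of the functions $\sigma_j/S_j$ are independent of $u$. The first of the three cases corresponds to an exponential $\Xi$. If $J$ has a single element, any $\Xi$ will do. Once $K_{ij}=P_iS_jr_j$ is known to be a solution, Property~\ref{P2} shows that $K$ is gauge equivalent to it.

\subsection{Verification}\label{sec:check}

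A factor $Ce^{\kappa y}$ in $\Psi$ or $\Xi$ produces a gauge transformation with $f_j=e^{\alpha\la_j+\beta\Lambda}$. Exponential parameters are limits of the others. It thus suffices to take $\Psi=\theta(y+g)$ and $\Xi=\theta(y+c)$ with $g,c$ constant.

For (\ref{II}) we have $\kk_j=\theta(u)r_jW(u,x_j)$ with $x_j=\la_j+g$. By (\ref{W1}),
\[
\mm_{jl}=\theta(u)\,T_jr_l\;W(u+\ga,x_l+\ga\delta_{jl}).
\]
Equations (\ref{one}) and (\ref{two}) now follow from (\ref{W3}) and (\ref{r}).

For $K_{ij}=P_iS_jr_j$ we have $T_jS_j=S_j$, so only (\ref{row}) needs checking. A diagonal component of (\ref{W3}) is the identity
\begin{multline*}
\phi(u-v,\ga)\,\theta(u+X)\theta(v+\ga+Y)=\phi(\ga,Y-X)\,\theta(u+\ga+X)\theta(v+Y)\\
+\phi(u-v,X-Y)\,\theta(u+\ga+Y)\theta(v+X).
\end{multline*}
With $(X,Y)=(c+\Sigma_j,c+\Sigma_l)$ this is (\ref{row}) for $S^{\rm b}$. With $(X,Y)=(c+\la_l,c+\la_j)$ it is (\ref{row}) for $S^{\rm a}$, after removal of the common factors with $k\ne j,l$.

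\section{Solving the constant equation}

Here $\theta$ is trigonometric or rational. Properties~\ref{P1} and~\ref{P2} and the identities (\ref{W1})--(\ref{W3}) hold for the constant matrices, with $W(u,x)$ replaced by its limit
\[
W_a(x)=-e^{\ep(\la_a-x)}\prod_{k\ne a}\theta(x-\la_k).
\]
The limit of (\ref{pq}) is equivalent to
\begin{equation}\label{Zc}
\br{ab}q_b=\br{ba}q_a,\qquad \br{ab}=\phi(\ga,\la_{ab})p_a-\chi(\la_{ab})p_b .
\end{equation}
The two consequences drawn from (\ref{Z}) remain valid, the determinant now being $\theta(\ga)^{-2}$.

Let $\mathcal L$ be the span of $\theta$ and $\theta'$. For $\psi\in\mathcal L$ put $\psi_\mu(y)=\psi(y+\mu)$. We introduce
\[
\text{the \emph{line}}\quad V[\psi]_a=e^{\ep\la_a}\psi(\la_a),\qquad
\text{the \emph{curve}}\quad U[\psi]_a=e^{\ep\la_a}\prod_{k\ne a}\psi(-\la_k).
\]
If $\psi=\theta(y+x)$, then $U[\psi]\parallel W(x)$. If $\psi$ is exponential, $U[\psi]$ lies on the line. On the line and on the curve, the ratio of two entries is a M\"obius function of $\psi\in\mathbb P(\mathcal L)$.

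We need the elementary identities
\begin{equation}\label{el}
\theta(x+y)=e^{\ep x}\theta(y)+e^{-\ep y}\theta(x),\qquad
\theta(\mu)\psi_z-\theta(z)\psi_\mu=\theta(\mu-z)\psi .
\end{equation}
They imply, for any $\mu\not\equiv0$ and any vector $q$,
\begin{align}
B_jT_jV[\psi]&=V[\psi_\ga],\label{V1}\\
A\,V[\psi]\otimes q-\chi(\mu)\,q\otimes V[\psi]&=\frac{V[\psi_\ga]\otimes q}{\theta(\ga)}-\frac{q\otimes V[\psi_\mu]}{\theta(\mu)}.\label{V2}
\end{align}
Indeed, the component $a\neq j$ of (\ref{V1}) is the second identity (\ref{el}) with $z=-\ga$ and $\mu=\la_{ja}$, evaluated at $\la_a+\ga$. The component $j$ is immediate.

For (\ref{V2}) it suffices, by linearity, to take $\psi=\theta(y+t)$ and $p=V[\psi]$. The first identity (\ref{el}) gives
\[
\chi(\la_{ab})p_b+\chi(\la_{ba})p_a=-e^{-\ep t},\qquad
\chi(\mu)p_a+e^{-\ep t}=V[\psi_\mu]_a/\theta(\mu).
\]
By the first of these, $(A\,p\otimes q)_{ab}=\chi(\ga)p_aq_b-e^{-\ep t}(q_a-q_b)$. The second then yields (\ref{V2}).

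\begin{lemma}\label{L4}
A solution of (\ref{Zc}) with $p,q\neq0$ satisfies either $p\parallel V[\psi]$ and $q\parallel V[\psi_\ga]$, or $p\parallel W(x)$ and $q\parallel W(x+\ga)$.
\end{lemma}

\begin{proof}
These pairs are solutions, by (\ref{V2}) with $\mu=\ga$ and by (\ref{W3}). So we need only show that $p$ lies on the line or on the curve. For $n=2$ every vector lies on the line.

Let $n\geq3$ and $p_eq_e\ne0$. For three distinct indices $a,b,e$, the system (\ref{Zc}) has a non-zero solution $(q_a,q_b,q_e)$. Therefore
\[
\br{ab}\br{be}\br{ea}-\br{ba}\br{eb}\br{ae}=0 .
\]
The left-hand side is a cubic form in $(p_a,p_b,p_e)$. To see that it is not zero, use
\[
\phi(\ga,\la_{ab})=\chi(\ga)-\chi(\la_{ba}),\qquad \chi(x)\chi(y)=\chi(x+y)[\chi(x)+\chi(y)-2\ep].
\]
The coefficient of $p_a^2p_b$ is then found to be $-\chi(\la_{ea})\chi(\ga)[\chi(\ga)-2\ep]=-\chi(\la_{ea})/\theta(\ga)^2$.

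The cubic vanishes on the line and on the curve of the case $n=3$, and the latter is a smooth conic. Its zero set is thus exactly their union.

To each $a\ne e$ attach the point of the line and the point of the curve that have the ratio $p_a/p_e$. We have shown that any two indices have the same point on the line or the same point on the curve. By the fact preceding Lemma~\ref{L1}, one of these two points is common to all indices.
\end{proof}

This is the counterpart of the factorization of the three-index equation in~\cite{AR}. The point $\psi$ attached to a column is a M\"obius function of a ratio of its entries. It is therefore meromorphic in $\la$, which replaces Property~\ref{P4}. By (\ref{V1}) and (\ref{W1}), a column $\kk_j\parallel V[\psi^j]$ satisfies $T_j\psi^j\parallel\psi^j$, and a column $\kk_j\parallel W(x_j)$ satisfies $T_jx_j\equiv x_j+\ga$. There are three cases.

\medskip\noindent\emph{All columns are parallel.}
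Their direction is $V[\Psi]$, or $W(\Lambda+g)$ with $T_jg\equiv g$. These are the directions of Ia and Ib in Theorem~\ref{T2}.

\medskip\noindent\emph{They are not all parallel, and some $\kk_j\parallel V[\psi^j]$ lies on the line.}
By (\ref{two}), the right-hand side of (\ref{V2}) with $\mu=\la_{lj}$ and $q=\mm_{jl}$ is a non-zero multiple of $\mm_{lj}\otimes\kk_l$. It has rank one only if $q\parallel V[\psi^j_\ga]$ or $q\parallel V[\psi^j_\mu]$. In the first case $\kk_l\parallel\kk_j$. In the second, $\kk_l\parallel V[\psi^j_\mu]$.

All columns therefore lie on the line. No $\psi^j$ is exponential, since all columns would then be parallel. Writing $\psi^j=\theta(y+t_j)$, we have $t_l-t_j\equiv\la_{lj}$ for non-parallel columns. As in Section~\ref{sec:two}, this holds for all pairs. Thus $t_j\equiv g-\Sigma_j$ with $T_jg\equiv g$, which gives the directions of IIa.

\medskip\noindent\emph{They are not all parallel, and none lies on the line.}
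The argument leading to (\ref{xx}) applies unchanged and gives $\chi(x_l-x_j)=\chi(\la_{lj})$. Again $x_j\equiv\la_j+g$ with $T_jg\equiv g$, which gives the directions of IIb.

\medskip
By Property~\ref{P2}, it only remains to check that the four matrices of Theorem~\ref{T2} are solutions.

For Ia and Ib, $\kk_j=r_jP$, where $Q=B_jT_jP$ is independent of $j$ and $A\,P\otimes Q=\chi(\ga)\,Q\otimes P$. Since $\chi(\ga)-\chi(\la_{lj})=\phi(\ga,\la_{jl})$, equation (\ref{two}) reduces to (\ref{r}).

For IIb, the check of (\ref{II}) applies with $W(x)$ in place of $W(u,x)$.

For IIa, $\kk_j=r_jV[\psi^j]$ with $\psi^j(y)=\Psi(y-\Sigma_j)$. Equation (\ref{one}) is (\ref{V2}) with $\mu=\ga$. For $l\neq j$ we have $\mm_{jl}=T_jr_l\,V[\psi^l]$ and $\psi^l=\psi^j_{\la_{lj}}$. By (\ref{el}), the right-hand side of (\ref{V2}) with $q=V[\psi^l]$ and $\mu=\la_{lj}$ equals $\phi(\ga,\la_{jl})V[\psi^j]\otimes V[\psi^l]$. Once more (\ref{two}) reduces to (\ref{r}).

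\section{Solutions of the semi-dynamical reflection equations}

We have proved the two theorems below. In both, $n\ge2$, $\ga\not\equiv0$, and $K\neq0$ is meromorphic. The formulae give the columns $j\in J$, where $J$ is the set of non-zero columns and may be any non-empty set. The functions $\Psi,\Xi$ are arbitrary parameters in the sense of Section~2, and $r_j=\prod_{k\ne j}\theta(\la_{jk})^{-1}$.

\begin{theorem}\label{T1}
Let the structure matrices (\ref{ABCD}) be elliptic, trigonometric or rational. Then $K(u;\la)$ solves (\ref{sdre}) if and only if it is gauge equivalent to one of the following:
\begin{align*}
\text{Case Iaa:}\quad K_{ij}&=r_j\,\Psi(\la_i)\prod_{k\ne i}\Psi(\la_k-u)\,\prod_{k\ne j}\Xi(\la_k+u),\\
\text{Case Iab:}\quad K_{ij}&=r_j\,\Psi(\la_i)\prod_{k\ne i}\Psi(\la_k-u)\;\,\Xi(\Sigma_j+u),\\
\text{Case Iba:}\quad K_{ij}&=r_j\,\Psi(\Sigma_i-u)\prod_{k\ne i}\Psi(\Sigma_k)\,\prod_{k\ne j}\Xi(\la_k+u),\\
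\text{Case Ibb:}\quad K_{ij}&=r_j\,\Psi(\Sigma_i-u)\prod_{k\ne i}\Psi(\Sigma_k)\;\,\Xi(\Sigma_j+u),\\
\text{Case II:}\quad K_{ij}&=r_j\,\Psi(\la_{ji}-u)\prod_{k\ne i}\Psi(\la_{jk}).
\end{align*}
\end{theorem}

\begin{theorem}\label{T2}
Let the structure matrices be constant, either trigonometric ($\ep=-i\pi$) or rational ($\ep=0$). Then $K(\la)$ is a solution if and only if it is gauge equivalent to one of the following:
\begin{align*}
\text{Case Ia:}\quad K_{ij}&=r_j\,e^{\ep\la_i}\,\Psi(\la_i),&
\text{Case Ib:}\quad K_{ij}&=r_j\,e^{\ep\la_i}\prod_{k\ne i}\Psi(\Sigma_k),\\
\text{Case IIa:}\quad K_{ij}&=r_j\,e^{\ep\la_i}\,\Psi(\la_i-\Sigma_j),&
\text{Case IIb:}\quad K_{ij}&=r_j\,e^{\ep\la_i}\prod_{k\ne i}\Psi(\la_{jk}).
\end{align*}
\end{theorem}

The rational case of Theorem~\ref{T2} with $\Psi=y+g$ is the classification of~\cite{AR}. The value $\Psi=1$ is the common limit $g\to\infty$ of the four sets. The trigonometric case confirms the expectation expressed there.

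In Theorem~\ref{T1}, Case II is the Ruijsenaars Lax matrix of~\cite{ACF}. For $\Psi=\theta(y+g)$ and no zero column, the Frobenius determinant formula gives $\det K=\pm\theta(u)^{n-1}\theta(u-ng)$. The other four sets have rank one, and for $n=2$ they merge into a single set. Hence \emph{every invertible solution is a Ruijsenaars Lax matrix up to gauge}, with a coupling $g$ that is periodic modulo $\Gamma$.

The solutions of~\cite{AZ} are the rational Case II and the rational Case Ibb with $\Xi=1$. The extension problem studied there can now be settled at all orders.

\begin{corollary}
In the rational case with $n\ge3$, the constant solutions Ia, Ib and IIb are limits, as $u\to\infty$, of solutions with spectral parameter. A solution IIa of rank two is not such a limit.
\end{corollary}

\begin{proof}
Take Cases Iab, Ibb and II with $\Xi=1$, and divide by a periodic scalar to extract the leading coefficient in $u$. The limits are Ia, Ib and IIb.

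A limit of rank two can only come from Case II with a non-exponential $\Psi$. Its non-zero columns are then parallel to vectors $\big(\prod_{k\ne a}(x-\la_k)\big)_a$. For $n\ge3$ such a vector is never of the form $(\alpha+\beta\la_a)_a$, whereas the columns of IIa are.
\end{proof}

For example, Ia extends to
\[
K_{ij}=(g+\la_i)\prod_{k\ne i}\Big(1-\frac{g+\la_k}{u}\Big)\prod_{k\ne j}\frac1{\la_{jk}} .
\]
This is a polynomial of degree $n-1$ in $1/u$, so for $n\geq4$ it lies beyond the two orders examined in~\cite{AZ}. It shows that the suggestion made there about higher orders does not hold.

\section{Conclusion and prospects}

The scalar solutions are now known for the three sets of structure matrices of~\cite{ACF} and for their two constant limits. Two questions are left open.

\subsection{The rank-one solutions}

The trace construction of~\cite{NADR} associates difference operators with solutions of (\ref{sdre}). We have not studied the operators coming from the four rank-one sets. It would be interesting to understand the role of their two parameters, and whether these solutions give useful boundary terms for spin chains.

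\subsection{Operator-valued solutions}

Our proofs use ratios of entries of $K$, and so they do not cover solutions with non-commuting entries. For those, the relation between (\ref{ABCD}) and Belavin's $R$-matrix~\cite{ACF,SZ} seems a better starting point.

\end{document}
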